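# Slow irrelevant corrections do not factorise at the quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Keywords:** quantum Hall effect, critical exponent, finite size scaling, Lyapunov exponent

**Abstract.** Estimates of the critical exponent $\nu$ of the quantum Hall transition are limited by corrections to scaling that decay slowly with the system size $L$. Dresselhaus et al. proposed that these corrections factor out of the scaling function. Slevin and Ohtsuki applied the proposal to the Lyapunov exponent of the Chalker-Coddington model and suspected that it is not exact. Here we prove that, at every insulating energy, the smallest Lyapunov exponent approaches its two dimensional limit with an error $O(L^{-1/2}\ln^{7/2}L)$. It follows that, for a correction $L^{-y}$ with $y<1/2$, every factorised form has an error at least as large as the correction itself, however narrow the energy window. Logarithmic corrections cannot factorise either, and no correction can if the ratio form of the ansatz is imposed at all energies. We also derive the resulting bias of $\nu$ in the insulating regime, which has the observed sign.

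## 1 Introduction

The plateaux of the quantum Hall effect [1] are separated by continuous transitions. At a distance $x$ in energy from such a transition, the localisation length is expected to behave as

$$\xi\sim |x|^{-\nu}. \tag{1}$$

Transfer matrix studies of the Chalker-Coddington model [2] give $\nu\approx2.6$ [3–5].

These studies must allow for a correction to scaling proportional to $L^{-y}$. Estimates of $y$ include $0.17$ [3], $0.31(3)$ [6], $0.38(4)$ [7] and $0.4$ to $0.6$ [5]. Logarithmic corrections have also been proposed [8], most recently in simulations [9] that support a conformal field theory of the transition [10].

Dresselhaus, Sbierski and Gruzberg [11] suggested that the correction is a separate factor, which can be removed by dividing the data by their value at $x=0$. For the conductance this gave $\nu=2.609(7)$. Slevin and Ohtsuki [12] applied the same method to Lyapunov exponents. They obtained $\nu=2.53$ to $2.57$ from data that had previously given $2.59$ to $2.61$, and concluded that the ansatz might not be exact. Since their fits were statistically acceptable, the question remained open.

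In this paper we answer it analytically for slow corrections. Asch, Bourget and Joye proved that the Lyapunov exponents are non-zero at fixed width [13] and that the model is localised far from the transition [14]. What we need in addition is the rate at which the smallest exponent converges as the width grows, at energies arbitrarily close to the transition. We know of no earlier bound on this rate.

Our strategy follows the work of Kesten [15] and Alexander [16] on first passage percolation, whose analogy with two dimensional insulators is well supported numerically [17]. No new simulations are reported.

## 2 Method

### 2.1 The model

We label the links of the network by points $(i,j)$ of the plane $\mathbb Z^2$, or of the cylinder $\mathbb Z\times(\mathbb Z/2L\mathbb Z)$. The distance $d$ is measured in the maximum norm.

From $(i,j)$ an electron steps to $(i+(-1)^j,j)$ or to $(i,j+(-1)^i)$. The moduli of the two amplitudes are $(t,r)$ if $i+j$ is even and $(r,t)$ otherwise, where

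$$t=(1+e^{2x})^{-1/2},\qquad r=(1-t^2)^{1/2}.$$

The amplitudes form a unitary matrix $S$. Each link $e$ also carries an independent, uniformly distributed phase factor $z_e$, and we write $Z=\mathrm{diag}(z_e)$.

Different choices of signs in $S$ can be absorbed into $Z$. The model is therefore statistically invariant under translations by $(2\mathbb Z)^2$ and, in the plane, under the rotation $(i,j)\mapsto(j+1,-i)$.

Two columns make one layer. Let $\gamma(x,L)$ be the smallest positive Lyapunov exponent per layer, and put $\Gamma=L\gamma$. We call the energy $x$ **insulating** if

$$\bar\gamma(x)=\limsup_{L\to\infty}\gamma(x,L)>0 .$$

### 2.2 The ansatz and its error

The usual scaling form, with a relevant variable $\phi$ and an irrelevant variable $\phi_2$, is

$$\Gamma(x,L)=F\big(\phi(x)L^{\alpha},\phi_2(x)L^{-y}\big),\qquad \alpha=1/\nu . \tag{2}$$

The factorisation ansatz is $F(u,v)=F_1(u)F_2(v)$. We define its error $R$ by

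$$\Gamma(x,L)=A(x)\,F_1\big(\phi(x)L^{\alpha}\big)\,e^{\varepsilon(x,L)+R(x,L)}, \tag{3}$$

where $e^{\varepsilon}$ is the factor $F_2$, normalised so that $\varepsilon\to0$ as $L\to\infty$. We allow any $\alpha>0$ and any positive functions $A$ and $F_1$. Of $\phi$ we assume only that it is continuous, with $\phi(0)=0$ and $\phi(x)>0$ for $x>0$.

The **ratio method** of Refs. [11, 12] fits $\tilde\Gamma=\Gamma(x,L)/\Gamma(0,L)$ to $F_1$. It is the special case

$$A=\Gamma_c=\lim_{L\to\infty}\Gamma(0,L)\in(0,\infty),\qquad \varepsilon(L)=\ln\frac{\Gamma(0,L)}{\Gamma_c}. \tag{4}$$

### 2.3 Green functions

For a finite set of links $\Lambda$, let $G_\Lambda=(Z_\Lambda^{-1}-S_\Lambda)^{-1}$, extended by zero outside $\Lambda$. It exists almost surely, because $\det(1-Z_\Lambda S_\Lambda)$ is a non-zero polynomial in the phases.

Let $P$ project onto $\Sigma\subset\Lambda$ and put $G'=G_{\Lambda\setminus\Sigma}$. The Schur complement formula is

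$$G_\Lambda=G'+(1+G'S)P\,(Z_\Sigma^{-1}-g)^{-1}P(1+SG'),\qquad g=P(S+SG'S)P. \tag{5}$$

Write $\tau_\Lambda(a,b)=-\ln|G_\Lambda(b,a)|$. The following facts are proved in Appendix A. Constants $C$ may change from line to line.

**Lemma 1.**

(i) The average of $|G_\Lambda(b,a)|^{1/4}$ over $z_a,z_b$ is at most an absolute constant $C$. Hence the largest modulus $Q$ of $N$ given entries satisfies $\mathbb E Q^s\le(CN)^{4s}$ for $0<s\le1/4$, and $\mathbb E\ln Q\le4\ln(CN)$.

(ii) Let $\Lambda\subset\Lambda'$, let $p$ be a seminorm on matrices, and let $f$ be convex and non-decreasing with $f(u)\le C(1+e^{u/8})$. The average of $f(\ln p(G_{\Lambda'}))$ over the phases in $\Lambda'\setminus\Lambda$ is at least $f(\ln p(G_\Lambda))$.

(iii) For $a,e,b\in\Lambda$ we have $\tau_\Lambda(a,b)\le\tau_\Lambda(a,e)+\tau_\Lambda(e,b)+\chi$, where $\chi\ge0$ and $\mathbb P(\chi>u)\le Ce^{-u/3}$.

(iv) If $a\to b$ and $a\to b'$ are the two steps from $a$, and $a,b,b'\in\Lambda$, then $\mathbb P(\tau_\Lambda(a,b)>u)\le C(x)e^{-u/2}$.

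On the cylinder, let $I_i$ be the set of $L$ right-moving links in column $i$, and let

$$\Lambda_n=I_0\cup\{0<i<2n\}\cup I_{2n}.$$

The block $T_n$ of $G_{\Lambda_n}$ from $I_0$ to $I_{2n}$ is the transmission matrix of $n$ layers. Its singular values are $1/\cosh\lambda_k$, where $e^{\pm\lambda_k}$ are those of the transfer matrix. The transfer matrix of one layer has norm at most $e^\kappa=4/(rt)$. Therefore

$$\gamma=-\lim_{n\to\infty}\frac1n\mathbb E\ln\|T_n\|,\qquad X_n:=\ln\big\|T_n|a\rangle\big\|\in[-\kappa n,0]. \tag{6}$$

The distribution of $X_n$ does not depend on the source $a\in I_0$.

## 3 Analytical results

Throughout, $\eta(L)=L^{-1/2}(\ln L)^{7/2}$ and $L\ge2$.

### 3.1 Convergence at insulating energies

**Theorem 1.** The insulating energies form an open set containing all sufficiently large $|x|$. At each of them the limit $1/\xi(x)=\lim_{L\to\infty}\gamma(x,L)$ exists, and

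$$\left|\gamma(x,L)-\frac1{\xi(x)}\right|\le C(x)\,\eta(L), \tag{7}$$

with $C(x)$ locally bounded.

We use two lemmas, proved in Appendices B and C. Appendix B also proves the first sentence of the theorem. In both lemmas $x$ is insulating, $L$ is large, and the constants are locally uniform in $x$.

**Lemma 2.** There are $s\in(0,1/8]$ and $\mu>0$ such that $\mathbb E|G_\Lambda(b,a)|^s\le4e^{-\mu d(a,b)}$ for every finite subset $\Lambda$ of the cylinder.

**Lemma 3.** For $n\le L$ we have $\mathbb E\ln\|T_n\|\le\mathbb EX_n+CL\eta(L)$.

*Proof of Theorem 1.* We first show that, for all $x$, $n$ and $L$, with an absolute constant $C$,

$$-\mathbb E\ln\|T_n\|-C\ln L\;\le\; n\gamma\;\le\;-\mathbb EX_n+\tfrac12\ln L. \tag{8}$$

Apply Eq. (5) to $\Lambda_{n+n'}$, taking $\Sigma$ to be column $2n$. This gives

$$\|T_{n+n'}\|\le\|T'\|\,\|PG_{\Lambda_{n+n'}}P\|\,\|T_n\|,$$

where $T'$ is a translate of $T_{n'}$. By Lemma 1(i), the logarithm of the middle factor has mean at most $C\ln L$. Iterating and using Eq. (6) gives the first inequality.

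For the second, condition on the phases in the columns $i<2n$. They determine a link $b\in I_{2n}$ with $|T_n(b,a)|\ge L^{-1/2}e^{X_n}$. Delete all other links of column $2n$. The transmitted vector then has norm $|T_n(b,a)|\,\|T'|b\rangle\|$, so Lemma 1(ii) gives

$$\mathbb EX_{n+n'}\ge\mathbb EX_n+\mathbb EX_{n'}-\tfrac12\ln L .$$

Iterating, and using $X_n\le\ln\|T_n\|$, proves Eq. (8).

Together with Lemma 3, this yields

$$|n\gamma+\mathbb EX_n|\le CL\eta(L)\qquad(n\le L). \tag{9}$$

We now compare two widths $L\le L'\le2L$. Put $\mu'=\mu/(2s)$, $c_0=\min\{1,\mu'/(4\kappa)\}$, $n=\lfloor c_0L\rfloor$ and $a=(0,0)$. The set $\Lambda^\circ=\Lambda_n\cap\{|j|<L\}$ is the same planar network on both cylinders. On either of them,

$$(G_{\Lambda_n}-G_{\Lambda^\circ})|a\rangle=G_{\Lambda_n}P_{\Lambda_n\setminus\Lambda^\circ}\,S\,G_{\Lambda^\circ}|a\rangle .$$

Only entries of $G_{\Lambda^\circ}$ at distance at least $L-1$ from $a$ occur on the right. Except with probability exponentially small in $L$, these are all at most $e^{-\mu'L}$ by Lemma 2, and all entries of $G_{\Lambda_n}$ are at most $e^{\mu'L/2}$ by Lemma 1(i). The right hand side then has norm at most $e^{-\mu'L/3}\le e^{-\kappa n}/2$.

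Let $X^\circ$ be the analogue of $X_n$ for $\Lambda^\circ$, truncated to $[-\kappa n,0]$. Outside the exceptional event, $|X_n-X^\circ|\le\ln2$. Thus $|\mathbb EX_n-\mathbb EX^\circ|\le1$ on both cylinders, and Eq. (9) gives

$$|\gamma(x,L)-\gamma(x,L')|\le C\eta(L).$$

Summing over successive doublings of the width proves convergence and Eq. (7). ∎

### 3.2 Failure of factorisation near the critical point

Let $(0,x_0)$ be an arbitrarily narrow interval of insulating energies. The existence of such an interval is part of the scaling hypothesis under test. Indeed, identifying $\nu$ with $1/\alpha$ presupposes that $F_1(u)$ grows as $u^{1/\alpha}$, and then Eq. (3) with bounded $R$ makes $x$ insulating.

**Theorem 2.** Let $R$ be defined by Eq. (3) on $(0,x_0)$.

(a) Suppose that $L^y\varepsilon(x,L)\to c(x)$, with $c$ bounded and $0<y<1/2$. Put $\bar R(x)=\limsup_{L\to\infty}L^y|R(x,L)|$. Then either $\limsup_{x\to0}\bar R(x)=\infty$, or

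$$\bar R(x)\ge|c(x)|\quad\text{for every }x\in(0,x_0). \tag{10}$$

(b) Suppose that $\varepsilon$ is independent of $x$, and that $R(x,L)=O(L^{-p})$ for each $x$, with $0<p<1/2$. Then $\varepsilon(L)=O(L^{-p})$.

*Proof.* Fix $x$. For each integer $q\ge2$, choose $x_q\in(0,x)$ with $\phi(x_q)=q^{-\alpha}\phi(x)$. Then $x_q\to0$ as $q\to\infty$.

The argument of $F_1$ is the same at $(x,L)$ and at $(x_q,qL)$, so $F_1$ cancels from the quotient of Eq. (3) at these two points. By Theorem 1, $\ln[\Gamma(x,L)/\Gamma(x_q,qL)]$ is a constant plus $O(\eta(L))$. Hence

$$R(x,L)-R(x_q,qL)=K_q-\varepsilon(x,L)+\varepsilon(x_q,qL)+O(\eta(L)), \tag{11}$$

with $K_q$ independent of $L$. If both errors tend to zero, then $K_q=0$.

For (a), suppose that $\bar R(x)$ and $\bar R(x_q)$ are finite. Multiply Eq. (11) by $L^y$ and let $L\to\infty$. Since $L^y\eta(L)\to0$,

$$|c(x)-q^{-y}c(x_q)|\le\bar R(x)+q^{-y}\bar R(x_q).$$

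If $\bar R$ is bounded near zero, letting $q\to\infty$ gives Eq. (10).

For (b), take $q=2$. Then $\varepsilon(L)-\varepsilon(2L)=O(L^{-p})$. Sum this over $L,2L,4L,\dots$ and use $\varepsilon\to0$. ∎

Part (a) says that the ansatz fails at the order of the correction it is meant to remove. Adding faster decaying corrections cannot repair it. The bound (10) is sharp, since $F_1(u)=u^{1/\alpha}$ and $A=1/(\xi\phi^{1/\alpha})$ give equality.

Part (b) says that, if the correction is logarithmic, the error cannot be bounded by any negative power of $L$. Since $\phi^{-1/\alpha}$ may be any continuous diverging length, this includes the case in which $\xi$ diverges faster than a power.

The theorem also constrains $F$ near the fixed point. Suppose that Eq. (2) holds on $(0,x_0)$ for large $L$, with $0<y<1/2$, with $F$ positive and real analytic on $[0,\infty)\times(-v_0,v_0)$, and with $\phi_2$ continuous and $\phi_2(0)\,\partial_vF(0,0)\ne0$. If $F$ factorised on some open set, then $\partial_u\partial_v\ln F$ would vanish identically. Equation (3) would then hold with $R=0$, contradicting (a). Thus $F$ factorises on no open set.

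### 3.3 Corrections with an arbitrary exponent

The restriction $y<1/2$ can be dropped if the ratio method is required to work at all energies.

**Theorem 3.** Consider Eqs. (3) and (4) for all $x>0$, with $F_1$ continuous on $[0,\infty)$. Put $R_L=\limsup_{x\to\infty}|R(x,L)|$. If $R_L\to0$ as $L\to\infty$, then $R_L\ge|\varepsilon(L)|$ for every $L$.

*Proof.* Deleting all but one right-moving row and using Lemma 1(ii) gives $\gamma\le-\ln(rt)$. The first step from $I_0$ has modulus $t$, so $\mathbb E\ln\|T_1\|\le\ln t+C\ln L$ by Lemma 1(i). Equation (8) then gives $\gamma\ge-\ln t-C\ln L$. Hence $\gamma(x,L)/x\to1$ as $x\to\infty$ at fixed $L$.

For large $L$ the quantity $R_L$ is finite, so $F_1(\phi(x)L^\alpha)\to\infty$ as $x\to\infty$. Therefore $\phi(x)\to\infty$, and the energy $x_q$ defined above tends to infinity with $x$. Cancelling $F_1$ as before,

$$R(x,L)-R(x_q,qL)=\ln\frac{x}{qx_q}-\varepsilon(L)+\varepsilon(qL)+o(1)\qquad(x\to\infty).$$

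Subtract the same relation for another width $L'$. This gives

$$|\varepsilon(L)-\varepsilon(qL)-\varepsilon(L')+\varepsilon(qL')|\le R_L+R_{qL}+R_{L'}+R_{qL'} .$$

Now let $L'\to\infty$, and then $q\to\infty$. ∎

### 3.4 Bias of the critical exponent

A scaling collapse matches points at which $\tilde\Gamma(x,L)=\tilde\Gamma(x',qL)$. For fixed $q\ge2$, and for $x,x'$ in a compact set of insulating energies, Theorem 1 turns this condition into

$$\ln\frac{\xi(x')}{\xi(x)}=(1+\delta)\ln q+O(\eta(L)),\qquad \delta=\frac{\ln[\Gamma(0,L)/\Gamma(0,qL)]}{\ln q}. \tag{12}$$

The ratio method reads off an exponent from $\phi(x)/\phi(x')=q^{1/\nu_{\rm eff}}$. If $\xi\propto\phi^{-\nu}$, the result is

$$\nu_{\rm eff}=\frac{\nu}{1+\delta+O(\eta(L))}. \tag{13}$$

Matching $\Gamma$ itself gives the same formula without $\delta$. For a correction proportional to $L^{-y}$ with $y<1/2$, the term $\delta$ dominates the remainder. In the insulating regime, division by $\Gamma(0,L)$ therefore introduces a slow correction that is absent from the raw data.

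## 4 Discussion

We have proved that slow corrections to the Lyapunov exponent of the Chalker-Coddington model do not factorise. This establishes what Ref. [12] suggested and gives a sharp lower bound on the error. The reason is that a factorised correction must persist for $L\gg\xi$, whereas the insulator approaches its limit faster than such a correction decays.

In simulations $\Gamma(0,L)$ decreases with $L$, so $\delta>0$ and Eq. (13) lowers the exponent. Reference [5] reports a variation of about 4% over a factor of 24 in width, corresponding to $\delta\approx0.01$. This would turn $\nu=2.60$ into about $2.57$, similar to the shift found in Ref. [12]. The comparison is only indicative, because those data are not confined to $L\gg\xi$. An additive correction, as fitted in Ref. [3], changes $\gamma$ only at order $L^{-1-y}$ and is compatible with Theorem 1.

The results have three limitations.

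- They are asymptotic and give no new numerical value of $\nu$. Factorisation may still be a good approximation over a finite range of sizes.
- They do not decide whether the conductance studied in Ref. [11] factorises.
- The upper part of the range of $y$ quoted in Ref. [5] is covered only by Theorem 3, which involves energies far from the transition.

By analogy with growing interfaces [18], we expect the true error in Eq. (7) to be of order $1/L$. This would extend Theorem 2 to $y<1$, but we have not proved it.

## Appendix A: Averaging over phases

The matrix $g$ in Eq. (5) is independent of the phases in $\Sigma$, and it is a contraction. To see the latter, let $u$ be supported on $\Sigma$ and put $\psi=G'Su$. The vector $S(u+\psi)$ equals $gu$ on $\Sigma$ and $Z^{-1}\psi$ on $\Lambda\setminus\Sigma$. Hence $\|gu\|^2+\|\psi\|^2\le\|u\|^2+\|\psi\|^2$.

When $\Sigma$ is a single link, its phase enters Eq. (5) only through $w=z/(1-gz)$, with $|g|\le1$. For any fixed vectors $u_0,u$,

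$$|w|\ge\tfrac12,\qquad \mathbb P(|w|>M)\le C/M,\qquad \mathbb P\big(\|u_0+wu\|<\theta\|u\|\big)\le C\theta. \tag{A1}$$

The last bound follows by projecting on $u$ and using $|w(z)-w(z')|\ge|z-z'|/4$.

*Proof of Lemma 1.* (i) The case $a=b$ follows from Eq. (A1). Otherwise take $\Sigma=\{a,b\}$, which gives $|G_\Lambda(b,a)|\le2/|\det(1-Z_\Sigma g)|$. Multiply both phases by a common uniform phase $\zeta$, which preserves their distribution. The determinant becomes $(1-\zeta\lambda_1)(1-\zeta\lambda_2)$ with $|\lambda_i|\le1$. The average of $|1-\zeta\lambda_i|^{-1/2}$ is uniformly bounded, so the Cauchy-Schwarz inequality gives the claim. The statements about $Q$ follow by summing over the entries and using Jensen's inequality.

(ii) Add one link at a time. By Eq. (5), the new Green function is $G_\Lambda+wB$ with $B$ independent of $z$. It is holomorphic in $|z|<1$ and equals $G_\Lambda$ at $z=0$. Thus $f(\ln p(G_\Lambda+wB))$ is subharmonic, and its mean on a circle of radius $\rho<1$ is at least its value at zero. Since $|w(\rho z)|\le2|w(z)|$, Fatou's lemma permits the limit $\rho\to1$.

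(iii) Taking $\Sigma=\{e\}$ gives

$$G_\Lambda(b,a)=G'(b,a)+\beta\beta'w,\qquad G_\Lambda(b,e)=\beta w,\qquad G_\Lambda(e,a)=\beta'w,$$

with $\beta,\beta'$ independent of $z_e$. By Eq. (A1), except with probability $Ce^{-u/3}$, both $|w|\le e^{u/3}$ and $|G_\Lambda(b,a)|\ge e^{-u/3}|\beta\beta'|$. The inequality then holds with $\chi\le u$.

(iv) The $(b,a)$ entry of $G_\Lambda(Z_\Lambda^{-1}-S_\Lambda)=1$ reads

$$G_\Lambda(b,a)/z_a=G_\Lambda(b,b)S(b,a)+G_\Lambda(b,b')S(b',a).$$

Apply Eq. (5) to $b$, and then to $b'$ in $\Lambda\setminus\{b\}$. This gives $|G_\Lambda(b,a)|\ge\frac12|S(b,a)+\beta w'|$, where $w'$ is the variable of $b'$ and $\beta$ is independent of $z_{b'}$.

For $\theta<|S(b,a)|/2$, the event $|S(b,a)+\beta w'|<\theta$ has probability at most $C(x)\sqrt\theta$. This follows from the third bound in Eq. (A1) if $|\beta|\ge\sqrt\theta$, and from the second otherwise. ∎

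## Appendix B: Localisation at every insulating energy

We prove Lemma 2. Step 2 adapts the subadditive ergodic argument [19], and Step 4 is a finite volume criterion of the type introduced in Ref. [20].

**Step 1: the infinite plane.** Put $N_\Lambda=|G_\Lambda(b,a)|^{1/8}$. For $\Lambda\subset\Lambda'$, Lemma 1(ii) gives $\mathbb EN_\Lambda N_{\Lambda'}\ge\mathbb EN_\Lambda^2$, and so

$$\mathbb E(N_{\Lambda'}-N_\Lambda)^2\le\mathbb EN_{\Lambda'}^2-\mathbb EN_\Lambda^2 .$$

The second moments are increasing and bounded. Hence $N_\Lambda$ converges in mean square as $\Lambda\uparrow\mathbb Z^2$, to a limit independent of the exhaustion.

Every edge of $\mathbb Z^2$ lies on a directed loop of four steps, so a directed path of at most $6d(a,b)$ steps leads from $a$ to $b$. Lemma 1(i), (iii) and (iv) then bound every moment of $\tau_\Lambda(a,b)$ uniformly for large $\Lambda$. Thus $\tau_\Lambda$ converges in every $L^p$, $p<\infty$, to a field $\tau$ that is covariant under even translations. This field satisfies (iii), and

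$$\|\tau(a,b)-\tau(a',b')\|_{L^8}\le C\,[d(a,a')+d(b,b')]. \tag{B1}$$

**Step 2: a law of large numbers.** Fix $v\in(2\mathbb Z)^2$ with $v_1>0$, and let $H(k)=\mathbb E\tau(0,kv)$. By (iii), $H(k+l)\le H(k)+H(l)+C$. Since $H$ is bounded below, $H(k)/k$ has a finite limit $\sigma(v)$.

Split the segment from $0$ to $kv$ into pieces $k_0v$ and a remainder. By (iii) and the mean ergodic theorem,

$$\limsup_{k\to\infty}\mathbb E\big(\tau(0,kv)/k-\sigma(v)\big)_+\le|H(k_0)/k_0-\sigma(v)|+C/k_0 .$$

The right side vanishes as $k_0\to\infty$. Since the means also converge, $\tau(0,kv)/k\to\sigma(v)$ in $L^1$.

Next we show that

$$\sigma(v)\ge\bar\gamma v_1/2. \tag{B2}$$

Fix $k$ and a finite $\Lambda$ with $\mathbb E\tau_\Lambda(0,kv)\le H(k)+1$. For large $L$ this set embeds in the cylinder. Cross $\Lambda_n$ by $2n/(kv_1)+O(1)$ successive translates of $\Lambda$ through $kv$, joined to the two ends by bounded segments of right-moving rows. Lemma 1(ii) and (iii) give

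$$-\mathbb E\ln\|T_n\|\le\frac{2n}{kv_1}\,(H(k)+C)+O(1).$$

Letting $n$, then $L$, then $k$ tend to infinity proves Eq. (B2).

**Step 3: crossing a box.** Let $m=Jk$, with an integer $J\ge8$. Let $D$ be the set of pairs $a,b\in[-4m,4m]^2$ with $b_1-a_1\ge m$. Cover $D$ by $O(J^4)$ cells of the grid $(2k\mathbb Z)^4$.

At a corner of such a cell, the horizontal separation is at least $m/2$. By Step 2, at each of these finitely many corners $\tau/m$ converges in $L^1$, as $k\to\infty$, to a number at least $\bar\gamma/4$.

Now subdivide a cell dyadically. At level $l$ there are $O(16^l)$ increments of $\tau$, each with $L^8$ norm $O(k2^{-l})$ by Eq. (B1). The oscillation of $\tau$ in the cell therefore has $L^8$ norm at most $Ck\sum_l16^{l/8}2^{-l}\le Ck$. Its maximum over all cells has mean at most $CkJ^{1/2}$. For large $k$, it follows that

$$\mathbb E\big(\bar\gamma m/4-\min_D\tau\big)_+\le CmJ^{-1/2}. \tag{B3}$$

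By Lemma 1(ii), the same bound holds for every $\tau_\Lambda$.

For a link $a$ and a set $\Lambda\subset\{d(\cdot,a)\le2m\}$, define

$$Q=\max\{|G_\Lambda(u,a')|:\ d(a',a)\le m,\ d(u,a)=2m\}.$$

Equation (B3) and the rotation symmetry give $\mathbb P(Q>e^{-\bar\gamma m/8})\le CJ^{-1/2}$. Put $s=m^{-1/2}$. By the Cauchy-Schwarz inequality and Lemma 1(i),

$$\mathbb EQ^s\le e^{-\bar\gamma\sqrt m/8}+CJ^{-1/4}(Cm^4)^{4s}.$$

Choosing $J$ and then $k$ large, we find arbitrarily large $m$ for which

$$\mathbb EQ^s<1/100\quad\text{for all such }a,\Lambda. \tag{B4}$$

**Step 4: iteration.** Let $L>2m+3$. Fix a finite subset $\Lambda$ of the cylinder and a link $b$, and put

$$\Phi(a)=\mathbb E\max_{d(a',a)\le m}|G_\Lambda(b,a')|^s .$$

For large $m$, Lemma 1(i) gives $\Phi\le2$.

Suppose that $d(a,b)\ge2m+2$. The set $\Sigma=\Lambda\cap\{d(\cdot,a)=2m+1\}$ separates an inner part of $\Lambda$ from an outer part $\Lambda^+$. With $Q$ evaluated in the inner part, Eq. (5) gives

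$$\max_{d(a',a)\le m}|G_\Lambda(b,a')|\le Cm^2\,Q\,\max_{u,u'\in\Sigma}|G_\Lambda(u',u)|\,\max_{d(e,a)=2m+2}|G_{\Lambda^+}(b,e)| .$$

Raise this to the power $s$. Average first over the phases in $\Sigma$, which occur only in the middle maximum, using Lemma 1(i). The two remaining random factors are independent, and Lemma 1(ii) lets us replace $\Lambda^+$ by $\Lambda$ in the mean of the last.

The sphere of radius $2m+2$ is covered by 12 balls of radius $m$ centred on it. For large $m$, therefore,

$$\Phi(a)\le\frac{12\,(Cm^2)^{5s}}{100}\max_{d(e,a)=2m+2}\Phi(e)\le\frac12\max_{d(e,a)=2m+2}\Phi(e).$$

Iterating $\lfloor d(a,b)/(2m+2)\rfloor$ times proves Lemma 2, with $\mu=\ln2/(2m+2)$. ∎

The constants in Step 4 are absolute, and up to translation Eq. (B4) involves only finitely many networks. For each of them $\mathbb EQ^s$ is continuous in $t\in[0,1]$, since Lemma 1(i) provides uniform integrability. Thus Eq. (B4) holds, with the same $m$, in a neighbourhood of any insulating energy.

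It also holds for large $|x|$, because at $rt=0$ the network consists of isolated loops and $Q=0$. Finally, the bound of Lemma 2 implies $\gamma\ge2\mu/s$. All these energies are therefore insulating, which proves the first sentence of Theorem 1.

## Appendix C: Fluctuations of the transmitted amplitude

We prove Lemma 3. The idea is to reveal well separated phases in order of decreasing incident amplitude. Links with comparable incident amplitudes contribute almost linearly to the transmitted wave, so each such group changes $X=X_n$ by only $O(\ln L)$.

**Step 1: a sparse set of links.** Let $\ell=\lceil C_1\ln L\rceil$. By greedy colouring, divide the links with $0<i<2n$ into $K\le(2\ell+1)^2$ classes, with distances greater than $\ell$ within each class. The phases in $I_0$ and $I_{2n}$ do not affect $X$.

Fix a class $\Sigma$, which has $N\le6L^2$ links, and apply Eq. (5). Let $h$ be the off-diagonal part of $g$. Put $w_e=z_e/(1-g_{ee}z_e)$ and $W=\mathrm{diag}(w_e)$. The transmitted vector is

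$$V(W)=v_0+vW\psi(W),\qquad\psi(W)=(1-hW)^{-1}\psi_0 .$$

Here $v_0$, $v$, $\psi_0$ and $h$ depend only on the phases outside $\Sigma$. Also $\|v\|,\|\psi_0\|\le1$, since up to phases these are blocks of the contraction associated with $\Sigma\cup I_0\cup I_{2n}$.

By Lemma 2, for large $C_1$ all entries of $h$ have modulus at most $L^{-100}$, except with probability $L^{-10}$. Fix phases outside $\Sigma$ for which this holds.

Condition also on $|w_e|\le M=L^{12}$ for every $e\in\Sigma$. By Eq. (A1), this excludes probability at most $CL^{-10}$. The $w_e$ remain independent and still satisfy Eq. (A1). Denote the resulting expectation by $\mathbb E_*$.

The operator norms of $hW$ and $Wh$, in both the Euclidean and the maximum norm, are now at most $\vartheta=6L^{-86}$. For two such diagonal matrices we have the resolvent identities

$$V(W)-V(W')=v(1-W'h)^{-1}(W-W')\psi(W), \tag{C1}$$

$$\psi(W)-\psi(W')=(1-hW)^{-1}h(W-W')\psi(W'). \tag{C2}$$

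**Step 2: the order of revealing.** Start with $A_0=\emptyset$. Let $W_k$ equal $W$ on $A_k$ and vanish elsewhere, and put $\psi^k=\psi(W_k)$. Define

$$B_k=\{e\in\Sigma\setminus A_k:\ |\psi^k_e|>2^{-k-2}\},\qquad A_{k+1}=A_k\cup B_k .$$

Let $\mathcal F_k$ be the information obtained by revealing the variables in $B_0,\dots,B_{k-1}$. It determines $B_k$. Given $\mathcal F_k$, the unrevealed variables remain independent, with unchanged distributions.

We claim that $|\psi_e^k|\le2^{-k}$ outside $A_k$. This holds for $k=0$. If it holds for $k$, then Eq. (C2) gives

$$\|\psi(W)-\psi^k\|_\infty\le2\vartheta\,2^{-k}, \tag{C3}$$

and likewise with $W_{k+1}$ in place of $W$. Outside $A_{k+1}$ we therefore have $|\psi_e^{k+1}|\le(\frac14+2\vartheta)2^{-k}\le2^{-k-1}$, as claimed.

Equation (C1), applied to the pair $(W_k,W)$, now gives $\|V(W)-V(W_k)\|\le L^{14}2^{-k}$. For some deterministic $k_*\le CL$ this is at most $e^{-\kappa n}/2$. By Eq. (6),

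$$|X-\mathbb E_*[X|\mathcal F_{k_*}]|\le2\ln2. \tag{C4}$$

**Step 3: one increment.** Fix $\mathcal F_k$ and all the variables outside $B_k$. Let $W'$ be $W$ with its entries on $B_k$ set to zero. Equations (C1) and (C3) give

$$V(W)=V(W')+\sum_{e\in B_k}u_ew_e(1+\omega_e),\qquad|\omega_e|\le8\vartheta,$$

where $u_e=\psi_e^k\,v(1-W'h)^{-1}|e\rangle$. Neither $V(W')$ nor the $u_e$ depend on the variables in $B_k$.

Let $\rho$ be the largest of their norms. Then $\|V(W)\|\le(1+2NM)\rho\le L^{15}\rho$. For a lower bound there are two cases.

- If every $\|u_e\|\le L^{-15}\rho$, then $\|V(W')\|=\rho$ and $\|V(W)\|\ge\rho/2$.
- Otherwise, apply Eq. (A1) to a link with $\|u_e\|>L^{-15}\rho$. Except with probability $CL^{-2}$, we get $\|V(W')+\sum u_ew_e\|\ge L^{-17}\rho$. The terms containing $\omega_e$ contribute at most $8\vartheta NM\rho\le CL^{-72}\rho$, so $\|V(W)\|\ge L^{-18}\rho$.

Let $Y$ be $\ln\rho$ truncated to $[-\kappa n,0]$. We always have $X-Y\le15\ln L$ and $|X-Y|\le\kappa L$. Moreover, $|X-Y|\le18\ln L$ except with probability $CL^{-2}$. Hence $\mathbb E_*[(X-Y)^2|\mathcal F_k]\le C\ln^2L$.

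Since $Y$ does not depend on the variables in $B_k$, it has the same conditional mean given $\mathcal F_{k+1}$ as given $\mathcal F_k$. We may therefore replace $X$ by $X-Y$ in the increment $D_k=\mathbb E_*[X|\mathcal F_{k+1}]-\mathbb E_*[X|\mathcal F_k]$. This gives

$$D_k\le C\ln L,\qquad\mathbb E_*[D_k^2|\mathcal F_k]\le C\ln^2L .$$

**Step 4: summation.** Take $\lambda=(L\ln L)^{-1/2}$ and use $e^u\le1+u+u^2$ for $u\le1$. Then

$$\mathbb E_*\exp\Big(\lambda\sum_{k<k_*}D_k\Big)\le\exp(C\lambda^2L\ln^2L)=L^{C}.$$

Let $\mathbb E_\Sigma$ denote the unrestricted average over the phases in $\Sigma$. By Eq. (6), $|\mathbb E_*X-\mathbb E_\Sigma X|\le CL^{-9}$.

Put $\Delta=C_2L^{1/2}(\ln L)^{3/2}$ with $C_2$ large. Markov's inequality, Eq. (C4) and the bounds on the events excluded in Step 1 give $\mathbb P(X-\mathbb E_\Sigma X>\Delta)\le CL^{-10}$. Since $|X|\le\kappa L$,

$$\mathbb E(X-\mathbb E_\Sigma X-\Delta)_+\le CL^{-9}.$$

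For the classes $\Sigma_1,\dots,\Sigma_K$ we have the telescoping identity

$$X-\mathbb EX=\sum_{j=1}^K\mathbb E\big[X-\mathbb E_{\Sigma_j}X\ \big|\ \text{phases in }\Sigma_1\cup\dots\cup\Sigma_j\big].$$

Jensen's inequality gives $\mathbb E(X-\mathbb EX-K\Delta)_+\le CKL^{-9}$.

Finally, sum this over the $L$ sources $a\in I_0$ and use $\|T_n\|\le\sqrt L\max_a\|T_n|a\rangle\|$. The result is

$$\mathbb E\ln\|T_n\|\le\mathbb EX+K\Delta+\tfrac12\ln L+1\le\mathbb EX+CL^{1/2}(\ln L)^{7/2}.\qquad∎$$
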